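# A short proof of non-uniqueness for the energy-critical heat equation on $\mathbb R^2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrahim, Kikuchi, Nakanishi and Wei proved that uniqueness of strong solutions fails for a planar heat equation with Trudinger–Moser nonlinearity, for one specially chosen value of the mass. We give a short, elementary and self-contained proof. One monotone quantity produces a singular steady state. The same quantity shows that replacing the singularity by an explicit cap gives a supersolution. No asymptotic expansion of the steady state and no shooting are needed. The proof works for every positive mass and gives a continuum of initial data, each with two global solutions.

## 1. Introduction

Fix $m>0$ and $\chi\in C^1(\mathbb R)$ with $0\le\chi\le1$, $\chi=1$ on $[-1,1]$ and $u\chi'(u)\le0$. Consider
$$
u_t-\Delta u=f(u)\quad\text{in }(0,\infty)\times\mathbb R^2,\qquad f(u)=u(e^{u^2}-1)-m\chi(u)u. \tag{1}
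$$
When $\chi$ is smooth and vanishes for $|u|\ge2$, this is exactly the nonlinearity $f_m$ of [IKNW]. The choice $\chi\equiv1$ is also allowed. In all cases
$$
\lim_{u\to\infty}\frac{f(u)}{u(e^{u^2}-1)}=1,\qquad \lim_{u\to0}\frac{f(u)}{mu}=-1 .
$$

Let $X=\bigcap_{1\le p<\infty}L^p(\mathbb R^2)$. As in [IKNW], a *strong solution* on $[0,T)$ with datum $U\in X$ is a function $u\in C([0,T);X)$ such that
$$
u(t)=e^{t\Delta}U+\int_0^te^{(t-\tau)\Delta}f(u(\tau))\,d\tau\qquad\text{in }C([0,T);X). \tag{2}
$$
Put $K(r)=2K_0(\sqrt m\,r)$, where $K_0$ is the modified Bessel function. We identify radial functions with functions of $r=|x|$.

**Theorem.** *Let $m>0$. For every sufficiently small $c>0$ there is a positive radial function $U=U_c\in X$, with $U(r)\to\infty$ as $r\to0$ and $U(r)/K(r)\to c$ as $r\to\infty$, such that (1) has two distinct strong solutions on $[0,\infty)$ with datum $U$:*

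1. *the singular stationary solution $u_S(t)=U$;*
2. *a regular solution $u_R$, with $0\le u_R\le U$ and $\|u_R(t)\|_\infty^2\le\log_+(1/t)+C_c$ for all $t>0$.*

*Moreover, $U_c\to0$ in $X$ as $c\to0$.*

### Previous results

The strategy of comparing a singular steady state with a regular solution having the same datum is due to Ni and Sacks [NS]. They treated a power nonlinearity on a ball in dimension at least three.

For (1), Ibrahim, Kikuchi, Nakanishi and Wei [IKNW, Theorem 1.1] proved that there are a mass $m_*>0$, a datum $\varphi_*\in X$ and a time $T>0$ for which (2) has two solutions. Their proof has three parts.

- They construct a singular solution with a precise expansion at the origin, by a fixed point argument around an oscillatory linearized equation.
- They shoot in $m$ to make this solution decay at infinity.
- They estimate $e^{t\Delta}\varphi_*$ up to an error $O(|\log t|^{-1/2})$ in three space-time regions, and run a logarithmically weighted contraction.

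Independently, Ioku, Ruf and Terraneo [IRT] proved non-uniqueness on a disc for a model nonlinearity equal to $e^{u^2}/u^3$ for large $u$. Its singular solution is explicit near the origin. Fujishima, Ioku, Ruf and Terraneo [FIRT] extended this result to a wide class of increasing exponential nonlinearities on discs. They use a singular solution with known asymptotics, again obtained by a fixed point argument. Their supersolution comes from the well-posedness of a cubic heat equation in Lorentz spaces. Earlier, the preprint [IJMS] stated non-uniqueness on the unit disc for $m=0$, starting from infinitely many singular steady states.

### What is new

The Theorem contains [IKNW, Theorem 1.1], with the same nonlinearity and the same notion of solution. It also holds for every $m>0$, for a continuum of data that are arbitrarily small in $X$, and with $T=\infty$.

The main contribution is the proof, which rests on two short computations.

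- A Pohozaev-type quantity $Q$ is monotone. This forces the small decaying solutions at infinity to stay positive and become singular at the origin (Section 2). It replaces both the singular fixed point argument and the shooting.
- Near the origin, we replace $e^{-U^2/2}$ by its tangent line as a function of $|x|^2$. The lower bound on $Q$ makes the result a supersolution (Section 3). This replaces the sharp heat flow estimates of [IKNW] and the Lorentz space theory of [IRT, FIRT].

Beyond elementary analysis, we use only standard properties of $K_0$ and the linear Duhamel formula.

Several ideas have precedents. Pohozaev-type functionals in Emden–Fowler variables are classical; compare Atkinson and Peletier [AP]. In dimension at least three, Hisa and Miyamoto [HM] build a supersolution by combining a singular steady state with a transformed self-similar solution. Our cap is instead the square root of an explicit solution of Liouville's equation. The final monotone iteration is standard; see [RS].

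Our data need not coincide with $\varphi_*$, and we do not reprove the auxiliary asymptotic formulas of [IKNW]. We do not treat $m=0$.

### Notation

We use two ways of writing $f$:
$$
f(u)=ue^{u^2}-k(u)u=h(u)-mu .
$$
Here $k=1+m\chi$ takes values in $[1,m+1]$, and
$$
h(u)=u(e^{u^2}-1)+m(1-\chi(u))u .
$$
The function $h$ is nondecreasing on $[0,\infty)$, with $h(0)=0$ and $h'(u)=O(u^2)$ as $u\to0$.

The function $K$ is positive, decreasing and exponentially decaying, and it solves $\Delta K=mK$ for $r>0$. There is a constant $a$ such that, as $r\to0$,
$$
K(r)=\log(1/r^2)+a+O(r^2|\log r|),\qquad rK_r(r)=-2+O(r^2|\log r|).
$$
See [AS, 9.6.13, 9.6.24, 9.7.2]. In particular $K\in X$.

Put $\kappa=e^{a-1}$ and define the variables $\sigma$ and $s$ by
$$
\sigma=r^2=\kappa e^{-s}.
$$
From now on, primes denote $d/ds$, so $\sigma'=-\sigma$. The choice of $\kappa$ ensures that $z(s):=K(r)$ satisfies
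$$
z=s+1+O(se^{-s}),\qquad z'=1+O(se^{-s})\qquad(s\to\infty). \tag{3}
$$
For $U(r)=y(s)$, the equation $-\Delta U=f(U)$ becomes
$$
4y''=-\sigma f(y). \tag{4}
$$

## 2. The singular steady state

We start from the small solutions at infinity.

**Lemma 1.** *Fix $r_0>0$. For small $c>0$, the equation $-\Delta U=f(U)$ has a radial solution $U=Kw$ on $[r_0,\infty)$ with $w(\infty)=c$ and $\sup(|w-c|+|w_r|)=O(c^3)$.*

*Proof.* The equation for $w$ is $(rK^2w_r)_r=-rKh(Kw)$. It therefore suffices to solve
$$
w(r)=c-\int_r^\infty\frac1{\rho K(\rho)^2}\int_\rho^\infty\tau K(\tau)\,h\big(K(\tau)w(\tau)\big)\,d\tau\,d\rho .
$$
If $|w|,|\tilde w|\le2c$, then $|h(Kw)-h(K\tilde w)|\le Cc^2K^3|w-\tilde w|$. Since $K$ decreases,
$$
\frac1{\rho K(\rho)^2}\int_\rho^\infty\tau K^4\,d\tau\le\frac1{r_0}\int_\rho^\infty\tau K^2\,d\tau ,
$$
and the right side is bounded and integrable on $[r_0,\infty)$. So for small $c$ the integral equation defines a contraction of the ball $\|w\|_\infty\le2c$ in $C_b([r_0,\infty))$. The same estimates give the $O(c^3)$ bound. ∎

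To continue this solution towards the origin, define for solutions of (4)
$$
Q=4y'(y-sy')-s\sigma G,\qquad G=e^{y^2}-1 .
$$
Let $\beta=m+3$. By (3), $4z'(z-sz')-s\sigma z^2\to4$ as $s\to\infty$. We can therefore fix $s_0>\beta$ such that
$$
4z'(z-sz')-s\sigma z^2>0\quad\text{and}\quad\kappa s\,(e^{-\beta}-e^{-s})>1\qquad\text{for all }s\ge s_0. \tag{5}
$$

**Lemma 2.** *Suppose that a solution of (4) satisfies*
$$
Q>0,\qquad 0<y<\sqrt{s-\beta} \tag{6}
$$
*at $s=s_0$. Then it exists and satisfies (6) on $[s_0,\infty)$. On this interval $Q$ is nondecreasing and $0<sy'<y$.*

*Proof.* Let $[s_0,s_1)$ be the maximal interval on which the solution exists and (6) holds. On it, the numbers $sy'$ and $y-sy'$ have positive product and positive sum, so both are positive. Their product is at most $y^2/4$. Hence
$$
0<sy'<y,\qquad s\sigma G<4y'(y-sy')\le y^2/s<1. \tag{7}
$$
Differentiating $Q$ and using (4), we get
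$$
\begin{aligned}
Q'&=4y''(y-2sy')+(s-1)\sigma G-2s\sigma yy'e^{y^2}\\
&=\sigma\big[(s-1)G-y^2e^{y^2}+k(y)\,y\,(y-2sy')\big].
\end{aligned}
$$
Now $y^2e^{y^2}=y^2G+y^2$ and $y^2\le G$. Also $y(y-2sy')\ge-y^2$ by (7). Therefore
$$
Q'\ge\sigma\big[(s-1-y^2)G-(m+2)y^2\big]\ge\sigma G\,(s-\beta-y^2)\ge0 .
$$

Suppose $s_1<\infty$. By (6) and (7), $y$ and $y'$ are bounded, so the solution extends beyond $s_1$. Both $Q$ and $y$ are nondecreasing on $[s_0,s_1)$, so they are positive at $s_1$. Maximality then forces $y(s_1)^2=s_1-\beta$. By (5), at $s=s_1$ we have
$$
s\sigma G=\kappa s_1(e^{-\beta}-e^{-s_1})>1 .
$$
By continuity this contradicts (7). ∎

**Proposition 3.** *For small $c>0$ there is a positive radial $U\in C^2(\mathbb R^2\setminus\{0\})$ with the following properties.*

(a) *$U\le CcK$ with $C$ independent of $c$, $U/K\to c$ at infinity, and $U\to\infty$ at the origin.*

(b) *$f(U)\in L^1(\mathbb R^2)$, and $-\Delta U=f(U)$ in distributions on all of $\mathbb R^2$.*

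(c) *Write $U(r)=y(s)$ and $\theta=yy'$. There is $\delta>0$ such that, for all large $s$,*
$$
4\theta(1-\theta)\ge\delta+s\sigma e^{y^2}. \tag{8}
$$

*Proof.* Apply Lemma 1 with $r_0^2=\kappa e^{-s_0}$. At $s=s_0$ we have $y=cz+O(c^3)$ and $y'=cz'+O(c^3)$, so
$$
Q=c^2\big[4z'(z-sz')-s\sigma z^2\big]+O(c^4).
$$
By (5), condition (6) holds at $s_0$ for small $c$. Lemma 2 extends $U$ to a positive solution on $\mathbb R^2\setminus\{0\}$. Put $\delta=Q(s_0)/2$, so that $Q\ge2\delta$ on $[s_0,\infty)$.

(a) We have $2(y^2)'=4yy'\ge Q\ge2\delta$, so $y\to\infty$. Since $sy'<y$, the ratio $y/s$ decreases, and thus $y\le Ccs$ for $s\ge s_0$. Together with (3) and Lemma 1, this proves (a).

(b) By (6) and (7), $|rU_r|=2y'<2s^{-1/2}\to0$ as $r\to0$. Choose $r_1$ such that $f(U)\ge0$ for $r\le r_1$. The integral
$$
\int_{\varepsilon<|x|<r_1}f(U)\,dx=2\pi\big(\varepsilon U_r(\varepsilon)-r_1U_r(r_1)\big)
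$$
stays bounded as $\varepsilon\to0$. For $r\ge r_1$ we have $|f(U)|\le CK$. Hence $f(U)\in L^1$.

Now apply Green's formula to $U$ and a test function on $\{|x|>\varepsilon\}$. The boundary terms are $O(\varepsilon|U_r(\varepsilon)|+\varepsilon U(\varepsilon))$, which tends to $0$. This proves (b).

(c) Since $y^2<s$,
$$
4\theta(1-\theta)\ge4yy'-4sy'^2=Q+s\sigma G\ge2\delta-s\sigma+s\sigma e^{y^2}.
$$
As $s\sigma\to0$, this gives (8). ∎

## 3. The tangent-line supersolution

Fix $U$ and $\delta$ from Proposition 3.

**Lemma 4.** *There is a positive function $W$ on $(0,\infty)\times\mathbb R^2$, with $W$ and $\nabla W$ locally Lipschitz, such that $W(t,x)=U(x)$ for $|x|^2\ge\delta t$, and*
$$
W_t-\Delta W\ge f(W)\quad\text{a.e.},\qquad W(t,x)^2\le\log_+(1/t)+C .
$$

*Proof.* Choose $b_0>0$ so small that, whenever $\sigma\le b_0$, inequality (8) holds and
$$
y\ge1,\qquad f(y)\ge0,\qquad\kappa s\ge16/\delta^2 .
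$$
In this range (8) gives $0<\theta<1$ and $1-\theta\ge\delta/4$. Since $4\theta(1-\theta)\le1$, it also gives $\kappa s\,e^{y^2-s}\le1$. Hence
$$
y^2+\log(16/\delta^2)\le s. \tag{9}
$$

Regard $V=e^{-U^2/2}$ as a function of $\sigma=|x|^2$. For $\sigma\le b_0$,
$$
V_\sigma=\frac{\theta V}{\sigma},\qquad 4(\sigma V_{\sigma\sigma}+V_\sigma)=\Delta V=V\big[(U^2-1)|\nabla U|^2+Uf(U)\big]\ge0. \tag{10}
$$

*Definition of $W$.* Let $b=b(t)=\min(\delta t,b_0)$. Below, $V$, its derivatives, $\theta$, $y$ and $s$ are evaluated at $\sigma=b$. The tangent line to $V$ at $b$ is
$$
v=V+V_\sigma\,(|x|^2-b)=A+B|x|^2,\qquad A=(1-\theta)V,\quad B=\theta V/b .
$$
On the disc $|x|^2\le b$ we have $\delta V/4\le v\le V<1$. Set
$$
W(t,x)=\begin{cases}\sqrt{-2\log v},&|x|^2\le b(t),\\ U(x),&|x|^2\ge b(t).\end{cases}
$$
The two pieces and their gradients agree on $|x|^2=b(t)$. So $W$ and $\nabla W$ are locally Lipschitz.

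*The upper bound.* On the disc, (9) gives
$$
W^2\le y^2+\log(16/\delta^2)\le s=\log(\kappa/b). \tag{11}
$$
For $b\le|x|^2\le b_0$, (9) gives $U^2\le\log(\kappa/|x|^2)\le\log(\kappa/b)$. For $|x|^2\ge b_0$, the function $U$ is bounded. This proves the stated bound on $W$.

*The differential inequality.* Outside the disc it is an equality. Inside, (10) gives $-V_{\sigma\sigma}\le V_\sigma/b$. Since $0\le b_t\le\delta$,
$$
v_t=-b_t\,V_{\sigma\sigma}\,(b-|x|^2)\le\delta V_\sigma\le\delta V/b,\qquad\text{so}\qquad vv_t\le\delta V^2/b .
$$
Multiplying (8) by $V^2/b=e^{-y^2}/b$ gives $4AB\ge\delta V^2/b+s$. With (11) we obtain
$$
4AB-vv_t\ge s\ge W^2 .
$$
Apply $\Delta-\partial_t$ to the identity $-W^2/2=\log v$. Since $\Delta\log(A+B|x|^2)=4AB/v^2$ in two dimensions, and $v^{-2}=e^{W^2}$, we get
$$
W\,(W_t-\Delta W)=|\nabla W|^2+\frac{4AB-vv_t}{v^2}\ge W^2e^{W^2}.
$$
Thus $W_t-\Delta W\ge We^{W^2}\ge f(W)$. ∎

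## 4. Proof of the Theorem

We use the linear Duhamel formula in the following form. Let $\lambda\ge0$, $w\in C([t_0,t_1];L^1)$ and $F\in L^1((t_0,t_1)\times\mathbb R^2)$. Then $w_t-\Delta w+\lambda w=F$ holds in distributions if and only if
$$
w(t)=e^{(t-t_0)(\Delta-\lambda)}w(t_0)+\int_{t_0}^te^{(t-\tau)(\Delta-\lambda)}F(\tau)\,d\tau\qquad(t_0\le t\le t_1). \tag{12}
$$
Indeed, after Fourier transformation in $x$, both statements say that $\hat w_t+(|\xi|^2+\lambda)\hat w=\hat F$.

**The singular solution.** By Proposition 3(a), $U$ has the stated limits, belongs to $X$, and tends to $0$ in $X$ as $c\to0$. By Proposition 3(b) and (12) with $\lambda=0$, the function $u_S(t)=U$ satisfies (2).

**The regular solution.** For measurable $u\ge0$ define
$$
\Phi[u](t)=e^{t(\Delta-m)}U+\int_0^te^{(t-\tau)(\Delta-m)}h(u(\tau))\,d\tau .
$$
The map $\Phi$ preserves order, because $h$ is nondecreasing and the heat kernel is positive. By Proposition 3(b) and (12) with $\lambda=m$, we have $\Phi[U]=U$.

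We next show that $\Phi[W]\le W$. Let $0<\varepsilon<t$. Since $W$ and $\nabla W$ are locally Lipschitz, the distribution $W_t-\Delta W+mW$ is a locally bounded function on $[\varepsilon,t]\times\mathbb R^2$. It equals $h(U)$ for large $|x|$, so it is integrable. By Lemma 4 it is at least $h(W)$. Thus (12) gives
$$
W(t)\ge e^{(t-\varepsilon)(\Delta-m)}W(\varepsilon)+\int_\varepsilon^te^{(t-\tau)(\Delta-m)}h(W(\tau))\,d\tau .
$$
As $\varepsilon\to0$, we have $W(\varepsilon,x)\to U(x)$ for every $x\ne0$. Fatou's lemma yields $W\ge\Phi[W]$.

Set $u_0=0$ and $u_{n+1}=\Phi[u_n]$. By induction,
$$
0\le u_n\le u_{n+1}\le\min(U,W).
$$
By monotone convergence, $u_R=\lim u_n$ satisfies $u_R=\Phi[u_R]$ and $0\le u_R\le\min(U,W)$.

Since $0\le h(u_R)\le h(U)\in L^1$, the identity $u_R=\Phi[u_R]$ shows that $u_R\in C([0,\infty);L^1)$ and $u_R(0)=U$. Since $0\le u_R\le U\in X$, interpolation between $L^1$ and $L^{2p}$ gives continuity in every $L^p$ with $p<\infty$. Hence $u_R\in C([0,\infty);X)$. By (12) with $\lambda=m$, the function $u_R$ solves (1) in distributions. By (12) with $\lambda=0$, it satisfies (2).

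For both solutions, the integral in (2) converges absolutely in every $L^p$ with $p<\infty$. This follows from $|f(u)|\le h(U)+mU\in L^1$ and $\|e^{\tau\Delta}\|_{L^1\to L^p}\le C\tau^{-1+1/p}$. The integral equals $u(t)-e^{t\Delta}U$, so (2) holds in $C([0,\infty);X)$.

Finally, $u_R\le W$ and Lemma 4 give $\|u_R(t)\|_\infty^2\le\log_+(1/t)+C$, whereas $U$ is unbounded. Thus $u_R(t)\ne u_S(t)$ for every $t>0$. ∎
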